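\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bis}{\mathcal B}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\defeq}{\coloneqq}
\newcommand{\braket}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Actors out of graph groupoids by prefix replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

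\begin{abstract}
  De Castro and Meyer identified the proper actors from the groupoid
  of a directed graph to an \'etale groupoid with the nondegenerate
  dynamical Cuntz--Krieger families in the target.  We prove this for
  arbitrary graphs by writing down the actor: its anchor map records
  the itinerary of a point, and an arrow acts by replacing one prefix
  by another.  The proof uses only the definitions.  Separately, we
  give a self-contained proof of their description of the actors out
  of the groupoid model of a groupoid correspondence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \(^*\)-homomorphism out of a graph \(\Cst\)-algebra is specified by
a Cuntz--Krieger family.  De Castro and Meyer~\cite{CM} showed that
the underlying groupoid has a universal property of the same shape,
with bisections in the role of partial isometries.  This article gives
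a short, direct proof of their theorem.

All our groupoids are \'etale and have a locally compact Hausdorff
object space.  Their arrow spaces need not be Hausdorff.  A
\emph{bisection} is an open set of arrows in which no two arrows share
a range or a source.  We fix a directed graph
\(\Gamma=(r,s\colon E\rightrightarrows V)\) of any cardinality.  A
vertex~\(v\) is \emph{regular} if \(r^{-1}(v)\) is finite and nonempty.

\begin{definition}[{\cite[Definition~1.1]{CM}}]
  \label{def:family}
  Compact open sets \(\Omega_v\subseteq\cH^0\), \(v\in V\), and
  bisections \(T_e\), \(e\in E\), of a groupoid~\(\cH\) form a
  \emph{nondegenerate dynamical Cuntz--Krieger \(\Gamma\)-family} if
  \begin{enumerate}[label=\textup{(CK\arabic*)},leftmargin=*]
  \item \label{CK1} \(\cH^0\) is the disjoint union of the
    sets~\(\Omega_v\);
  \item \label{CK2} \(s(T_e)=\Omega_{s(e)}\) and
    \(r(T_e)\subseteq\Omega_{r(e)}\) for each edge~\(e\);
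  \item \label{CK3} the sets \(r(T_e)\) are pairwise disjoint;
  \item \label{CK4} if~\(v\) is regular, the sets \(r(T_e)\) with
    \(r(e)=v\) cover~\(\Omega_v\).
  \end{enumerate}
\end{definition}

The main result of~\cite{CM} is a natural bijection between these
families and the proper actors from the graph groupoid~\(\cG_\Gamma\)
to~\(\cH\).  Actors are the groupoid morphisms of Buneci and
Stachura~\cite{BS}.  We prove this result as Theorem~\ref{the:main},
by the following construction.  For a path \(\alpha=e_1\dotsm e_n\),
let \(T_\alpha=T_{e_1}\dotsm T_{e_n}\).  Given \(h\in\cH\), the
paths~\(\alpha\) with \(r(h)\in r(T_\alpha)\) are the prefixes of one
boundary path, the itinerary of~\(h\).  This is the anchor map of the
actor, and the multiplication is
\[
  (\alpha z,|\alpha|-|\beta|,\beta z)\cdot h = T_\alpha T_\beta^{-1}h.
\]
This formula is continuous and commutes with right multiplication
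because it is locally a left multiplication in~\(\cH\).  It is well
defined and associative because, of two prefixes of a path, one
extends the other.

In~\cite{CM}, the result is Corollary~4.6.  It is reached by
specialising a theorem about groupoid models of groupoid
correspondences, which rests on the theory of their actions
in~\cite{Meyer:diagrams,Meyer:relative}.  There the groupoid model is
built from an inverse semigroup and a universal action.  To obtain a
statement about~\(\cG_\Gamma\), one must also know that~\(\cG_\Gamma\)
is this model.  Another possible approach would combine the universal
property of tight completions of inverse semigroups~\cite{LV} with the
duality between actors and pseudogroup morphisms~\cite{CG,Taylor}.
The proof below needs no correspondences, groupoid models, completions
or duality theorems.

Its ingredients have precedents.  The itinerary is the coding map of
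symbolic dynamics, which Bratteli and Jorgensen~\cite{BJ} used for
representations of Cuntz algebras.  It plays the role of the map to
the universal action in~\cite{Meyer:relative}.  Partial maps subject
to the Cuntz--Krieger relations of a graph are the branching systems
of Gon\c{c}alves and Royer~\cite{GR}.  Like~\cite{CM}, we use an
elementary observation on equivariant maps from~\cite{BEM}, whose
short proof we include.

The proof of the main theorem is complete at the end of
Section~\ref{sec:main}.  De Castro and Meyer also describe the actors
out of a general groupoid model, which covers self-similar groups and
topological graphs.  Section~\ref{sec:models} proves this description
from the definition of a groupoid model, including the criterion for
an actor to be proper.

\section{The groupoid of a graph}
\label{sec:graph}

In this section, we recall the groupoid of~\cite{KPRR,Paterson} in its
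boundary path form (see~\cite{Rigby} for an exposition).

A \emph{path} is a vertex or a finite or infinite word
\(e_1e_2\dotsm\) of edges with \(s(e_i)=r(e_{i+1})\).  Such a word has
range \(r(e_1)\) and, if it ends with~\(e_n\), source \(s(e_n)\).  A
vertex is its own range and source.  The letters
\(\alpha,\beta,\gamma\) denote finite paths, and \(|\alpha|\) is the
length.  We call~\(\alpha\) a \emph{prefix} of every path~\(\alpha z\).
In particular, \(r(z)\) is the prefix of~\(z\) of length~\(0\).

The \emph{boundary path space}~\(\partial\Gamma\) consists of the
infinite paths and the finite paths whose source is not regular.
Let~\(Z_\alpha\) be the set of boundary paths with prefix~\(\alpha\).
The topology of~\(\partial\Gamma\) is the coarsest one in which
all~\(Z_\alpha\) are open and closed.  It is Hausdorff because a path
is determined by its prefixes.  Each~\(Z_v\) is compact.  Indeed,
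passing to the set of prefixes identifies~\(Z_v\) with the space of
all sets of finite paths that contain~\(v\), are closed under taking
prefixes, have at most one element of each length, and contain
some~\(\alpha e\) whenever they contain a path~\(\alpha\) with regular
source.  These are closed conditions in a product of copies of
\(\{0,1\}\).

The groupoid~\(\cG_\Gamma\) has the object space~\(\partial\Gamma\)
and the arrows
\[
  [\alpha,\beta,z]\defeq(\alpha z,|\alpha|-|\beta|,\beta z),
  \qquad z\in\partial\Gamma,\quad s(\alpha)=s(\beta)=r(z).
\]
This arrow has range~\(\alpha z\) and source~\(\beta z\), and the
product is \((x,m,y)(y,n,w)=(x,m+n,w)\).  The topology is determined
by requiring each set
\[
  Z(\alpha,\beta)\defeq\{[\alpha,\beta,z] : z\in Z_{s(\alpha)}\}
\]
to be a bisection.  Its range is~\(Z_\alpha\) and its source
is~\(Z_\beta\).

\begin{lemma}
  \label{lem:prefix}
  Any two expressions for the same arrow have the form
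  \([\alpha,\beta,\gamma z]\) and \([\alpha\gamma,\beta\gamma,z]\), in
  some order.  Any two composable arrows may be written as
  \([\alpha,\beta,z]\) and \([\beta,\gamma,z]\), and then their
  product is \([\alpha,\gamma,z]\).
\end{lemma}

\begin{proof}
  If \(\beta z=\beta'z'\) and \(|\beta|\le|\beta'|\), then
  \(\beta'=\beta\gamma\) and \(z=\gamma z'\) for some~\(\gamma\).
  Apply this to the source of
  \([\alpha,\beta,z]=[\alpha',\beta',z']\).  Then \(\alpha'\)
  and~\(\alpha\gamma\) are prefixes of the range of equal length, so
  they coincide.  For two composable arrows, apply it to the path at
  which they meet, and lengthen the shorter prefix using
  \([\alpha,\beta,\gamma z]=[\alpha\gamma,\beta\gamma,z]\).
\end{proof}

\section{Actors and bisections}
\label{sec:actors}

Next we recall actors and their effect on bisections.  Groupoid
actions on spaces are continuous.  We write \(\varrho\colon Y\to\cG^0\)
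for the anchor map of a left \(\cG\)-action on~\(Y\), so that
\(g\cdot y\) is defined when \(s(g)=\varrho(y)\), and
\(\varrho(g\cdot y)=r(g)\).

\begin{definition}
  An \emph{actor} \(\cG\to\cH\) is a left \(\cG\)-action on the
  space~\(\cH\) that satisfies
  \begin{equation}
    \label{eq:commute}
    \varrho(hk)=\varrho(h),\qquad s(g\cdot h)=s(h),\qquad
    g\cdot(hk)=(g\cdot h)k
  \end{equation}
  whenever \(g\cdot h\) and~\(hk\) are defined.  Thus
  \(\varrho=\varrho_0\circ r\) with
  \(\varrho_0\defeq\varrho|_{\cH^0}\).  The actor is \emph{proper}
  if~\(\varrho_0\) is proper, that is, preimages of compact sets are
  compact.
\end{definition}

For a bisection~\(T\) of~\(\cH\) and \(h\in\cH\) with
\(r(h)\in s(T)\), let~\(Th\) be the product~\(th\) for the unique
\(t\in T\) with \(s(t)=r(h)\).  The map \(h\mapsto Th\) is a
homeomorphism \(r^{-1}(s(T))\to r^{-1}(r(T))\).  It determines~\(T\),
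which is the image of~\(s(T)\).  Products and inverses of bisections
correspond to composites and inverses of these partial maps.

\begin{lemma}[{compare \cite[Lemma~4.10]{BEM}}]
  \label{lem:bisection}
  Let \(A\subseteq\cH^0\) be open and let \(f\colon r^{-1}(A)\to\cH\)
  be an open, injective map with \(s(f(h))=s(h)\) and \(f(hk)=f(h)k\).
  Then \(T\defeq f(A)\) is a bisection with \(s(T)=A\), and
  \(f(h)=Th\).
\end{lemma}

\begin{proof}
  The set~\(T\) is open, \(s\) maps it bijectively onto~\(A\), and
  \(f(h)=f(r(h))h\).  Suppose that \(f(\omega)\) and \(f(\omega')\)
  have the same range, where \(\omega,\omega'\in A\).  Then
  \(k\defeq f(\omega')^{-1}f(\omega)\) has range~\(\omega'\), and
  \(f(k)=f(\omega')k=f(\omega)\).  So \(k=\omega\), and hence
  \(\omega'=\omega\).
\end{proof}

Given an actor, a bisection~\(U\) of~\(\cG\) acts by a homeomorphism
\(h\mapsto U\cdot h\) from \(\varrho^{-1}(s(U))\) onto
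\(\varrho^{-1}(r(U))\).  By the lemma, this is left multiplication by
the bisection \(\vartheta(U)\defeq U\cdot\cH^0\).  Therefore,
\(\vartheta\) preserves products and inverses,
\(\vartheta(U)=\varrho_0^{-1}(U)\) if \(U\subseteq\cG^0\), and
\begin{equation}
  \label{eq:theta}
  U\cdot h=\vartheta(U)h,\qquad
  s(\vartheta(U))=\varrho_0^{-1}(s(U)),\qquad
  r(\vartheta(U))=\varrho_0^{-1}(r(U)).
\end{equation}

\section{Actors out of graph groupoids}
\label{sec:main}

In this section, we prove the main theorem.  For a family as in
Definition~\ref{def:family}, put
\[
  T_v\defeq\Omega_v,\qquad
  T_{e_1\dotsm e_n}\defeq T_{e_1}\dotsm T_{e_n},\qquad
  \Omega_\alpha\defeq r(T_\alpha).
\]
Condition~\ref{CK2} gives \(s(T_\alpha)=\Omega_{s(\alpha)}\) and
\(T_{\alpha\beta}=T_\alpha T_\beta\).  We first construct the
itinerary map.

\begin{lemma}
  \label{lem:itinerary}
  There is a unique map \(\varrho_0\colon\cH^0\to\partial\Gamma\) with
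  \(\varrho_0^{-1}(Z_\alpha)=\Omega_\alpha\) for all~\(\alpha\).  It
  is continuous and proper, and
  \(\varrho_0(r(t))=\alpha\,\varrho_0(s(t))\) for \(t\in T_\alpha\).
\end{lemma}

\begin{proof}
  The bisection~\(T_\alpha\) defines a homeomorphism
  \(\tau_\alpha\colon\Omega_{s(\alpha)}\to\Omega_\alpha\),
  \(s(t)\mapsto r(t)\).  It maps~\(\Omega_\beta\)
  onto~\(\Omega_{\alpha\beta}\) if \(r(\beta)=s(\alpha)\).  So
  \ref{CK2}--\ref{CK4} show that the sets~\(\Omega_{\alpha e}\) are
  disjoint subsets of~\(\Omega_\alpha\), which cover it
  if~\(s(\alpha)\) is regular.  A point \(\omega\in\cH^0\) lies in
  exactly one~\(\Omega_v\) by~\ref{CK1}.  Hence the paths~\(\alpha\)
  with \(\omega\in\Omega_\alpha\) are exactly the prefixes of one
  path~\(\varrho_0(\omega)\), and this path cannot have a regular
  source.  This proves existence and uniqueness.

  Each~\(\Omega_\alpha\) is open and compact, hence also closed.
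  So~\(\varrho_0\) is continuous.  A compact subset
  of~\(\partial\Gamma\) is closed and covered by finitely
  many~\(Z_v\), so its preimage is compact.  Finally,
  \(\omega\in\Omega_\beta\) if and only if
  \(\tau_\alpha(\omega)\in\Omega_{\alpha\beta}\).  This says that
  \(\varrho_0(\tau_\alpha(\omega))=\alpha\,\varrho_0(\omega)\).
\end{proof}

\begin{theorem}[{\cite[Corollary~4.6]{CM}}]
  \label{the:main}
  Let~\(\Gamma\) be a directed graph and~\(\cH\) a groupoid.  The
  formulas
  \[
    \Omega_v=\vartheta(Z_v),\qquad T_e=\vartheta(Z(e,s(e)))
  \]
  define a bijection, natural in~\(\cH\), from the proper actors
  \(\cG_\Gamma\to\cH\) onto the nondegenerate dynamical Cuntz--Krieger
  \(\Gamma\)-families in~\(\cH\).  The actor that belongs to a family
  has the anchor map \(\varrho=\varrho_0\circ r\), with~\(\varrho_0\)
  from Lemma~\textup{\ref{lem:itinerary}}, and the multiplication
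  \begin{equation}
    \label{eq:actor}
    [\alpha,\beta,z]\cdot h=T_\alpha T_\beta^{-1}h
    \qquad\text{for }\varrho(h)=\beta z.
  \end{equation}
\end{theorem}

\begin{proof}
  Start with a proper actor.  Then \(\Omega_v=\varrho_0^{-1}(Z_v)\) is
  compact and open, and~\eqref{eq:theta} gives
  \(s(T_e)=\Omega_{s(e)}\) and \(r(T_e)=\varrho_0^{-1}(Z_e)\).  The
  sets~\(Z_v\) partition~\(\partial\Gamma\).  The sets~\(Z_e\) with
  \(r(e)=v\) are disjoint subsets of~\(Z_v\) and cover it if~\(v\) is
  regular.  Taking preimages yields \ref{CK1}--\ref{CK4}.
  Since~\(\vartheta\) preserves products and inverses,
  \(\vartheta(Z(\alpha,s(\alpha)))=T_\alpha\) and
  \(\vartheta(Z(\alpha,\beta))=T_\alpha T_\beta^{-1}\).
  Now~\eqref{eq:theta} gives both
  \(\varrho_0^{-1}(Z_\alpha)=\Omega_\alpha\) and~\eqref{eq:actor}.  So
  the family determines the actor in the way stated.

  Conversely, start with a family and put
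  \(\varrho\defeq\varrho_0\circ r\).  By Lemma~\ref{lem:itinerary},
  \(k\mapsto T_\beta k\) maps \(\varrho^{-1}(z)\) bijectively onto
  \(\varrho^{-1}(\beta z)\).  So the right-hand side
  of~\eqref{eq:actor} is defined, and the formula reads
  \[
    [\alpha,\beta,z]\cdot(T_\beta k)=T_\alpha k
    \qquad\text{for }\varrho(k)=z.
  \]
  We check the axioms using Lemma~\ref{lem:prefix}.  The expressions
  \([\alpha,\beta,\gamma z]\) and \([\alpha\gamma,\beta\gamma,z]\)
  both send \(T_\beta T_\gamma k\) to \(T_\alpha T_\gamma k\), so the
  multiplication is well defined.  The anchor of~\(T_\alpha k\)
  is~\(\alpha z\), as required.  Units act trivially, by the case
  \(\alpha=\beta\).  Associativity holds because
  \[
    [\alpha,\beta,z]\cdot\bigl([\beta,\gamma,z]\cdot(T_\gamma k)\bigr)
    =T_\alpha k=[\alpha,\gamma,z]\cdot(T_\gamma k).
  \]
  On the open set of composable pairs \((g,h)\) with
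  \(g\in Z(\alpha,\beta)\), the multiplication is
  \((g,h)\mapsto T_\alpha T_\beta^{-1}h\).  So it is continuous and
  satisfies~\eqref{eq:commute}.  We have built an actor, and it is
  proper by Lemma~\ref{lem:itinerary}.  It satisfies
  \(\vartheta(Z(\alpha,\beta))=T_\alpha T_\beta^{-1}\), so its family
  is the given one.

  Finally, consider a proper actor \(\cH\to\cK\) with the
  map~\(\vartheta'\) on bisections.  The composite actor is defined by
  \(g\cdot(h\cdot k)=(g\cdot h)\cdot k\), so
  \(U\cdot\cK^0=(U\cdot\cH^0)\cdot\cK^0\).  Its family therefore
  consists of \(\vartheta'(\Omega_v)\) and \(\vartheta'(T_e)\).  This
  is the naturality.
\end{proof}

\begin{remark}
  The same proof describes all actors \(\cG_\Gamma\to\cH\), proper or
  not.  They correspond to the families satisfying
  \ref{CK1}--\ref{CK4} in which the sets~\(\Omega_v\) are open and the
  sets~\(r(T_e)\) are closed.  Indeed, apart from properness,
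  compactness only served to show that~\(\Omega_\alpha\) is closed.
  This now follows by induction: \(\Omega_v\) is closed by~\ref{CK1},
  and \(\Omega_{\alpha e}=\tau_\alpha(\Omega_e)\) is closed
  in~\(\Omega_\alpha\).
\end{remark}

\section{Extension to groupoid correspondences}
\label{sec:models}

In this section, we prove the general statements
\cite[Theorems 4.2 and~4.3]{CM}.  We compare actors with actions of a
correspondence by restricting to the source fibres of~\(\cH\).  These
are discrete, so no topological conditions have to be checked on them.

Let~\(\cG\) be a groupoid and~\(\cX\) a \emph{groupoid correspondence}
on it.  That is, \(\cG\) acts on the space~\(\cX\) from the left and
from the right, with anchor maps \(r\) and~\(s\); the actions commute,
\(s\) is a local homeomorphism, and the right action is free and
proper.  We use the following basic facts from
\cite[Sections 2, 3 and~7]{AKM}.  The orbit map
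\(p\colon\cX\to\cX/\cG\) is a local homeomorphism onto a locally
compact Hausdorff space.  The open subsets of~\(\cX\) on which \(s\)
and~\(p\) are injective form a basis \(\Bis(\cX)\); they are again
called bisections.  The product, in either order, of an element of
\(\Bis(\cX)\) and one of \(\Bis(\cG)\) lies in \(\Bis(\cX)\).  For
\(U,W\in\Bis(\cX)\), the set
\[
  \braket{U}{W}\defeq\{g\in\cG : xg\in W\text{ for some }x\in U\}
\]
is a bisection of~\(\cG\), and \(\braket{U}{U}=s(U)\).  We call a
subset of~\(\cX\) \emph{precompact} if it lies in a compact subset.

Fix an open invariant subset \(\cR\subseteq\cG^0\) over which the map
\(\cX/\cG\to\cG^0\) induced by~\(r\) is proper.

\begin{definition}[{\cite{Meyer:relative}}]
  \label{def:action}
  A \emph{\((\cG,\cX,\cR)\)-action} on a space~\(Y\) is a
  \(\cG\)-action together with a continuous, open multiplication
  \(\cX\times_{s,\varrho}Y\to Y\) such that
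  \begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
  \item \label{A1} \(\varrho(x\cdot y)=r(x)\) and
    \(g\cdot(x\cdot y)=(gx)\cdot y\);
  \item \label{A2} \(x\cdot y=x'\cdot y'\) holds exactly when
    \(x'=xg\) and \(y=g\cdot y'\) for some \(g\in\cG\);
  \item \label{A3} \(\varrho^{-1}(\cR)\subseteq\cX\cdot Y\);
  \item \label{A4} \(p^{-1}(K)\cdot Y\) is closed in~\(Y\) for each
    compact \(K\subseteq\cX/\cG\).
  \end{enumerate}
  A continuous map \(f\colon Y\to Y'\) is \emph{equivariant} if it
  intertwines the anchor maps and both multiplications, and
  \(f^{-1}(\cX\cdot Y')=\cX\cdot Y\).  A \emph{groupoid model} is a
  groupoid~\(\cM\) with bijections between the \(\cM\)-actions and the
  \((\cG,\cX,\cR)\)-actions on each space, such that the two notions
  of equivariant map agree.
\end{definition}

Let~\(\cM\) be a groupoid model.  One exists by~\cite{Meyer:relative},
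but we use only its defining property.

For a \(\cG\)-space~\(Y\), let \(\cX\circ Y\) be the quotient of
\(\cX\times_{s,\varrho}Y\) by \((xg,y)\sim(x,g\cdot y)\).  The
quotient map is open, being the orbit map of an \'etale groupoid
action.  The quotient is a \(\cG\)-space with \(g\cdot[x,y]=[gx,y]\),
and it has a continuous map \(\pi[x,y]\defeq p(x)\) to~\(\cX/\cG\).  A
continuous, open multiplication with \ref{A1} and~\ref{A2} is the same
as a \(\cG\)-equivariant open embedding \(\cX\circ Y\to Y\).  For
\(U\in\Bis(\cX)\), the map
\begin{equation}
  \label{eq:chart}
  Y\supseteq\varrho^{-1}(s(U))\cong U\times_{s,\varrho}Y
  \longrightarrow\pi^{-1}(p(U))\subseteq\cX\circ Y
\end{equation}
is a continuous, open bijection.  So it identifies~\(\varrho\)
over~\(s(U)\) with~\(\pi\) over~\(p(U)\).

The canonical \(\cM\)-action on~\(\cM^0\) corresponds to a
\((\cG,\cX,\cR)\)-action.  Call its anchor map
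\(q\colon\cM^0\to\cG^0\).  The next lemma is needed only to recognise
proper actors.  It is known from the construction of the model
in~\cite{Meyer:relative}.  We prove it by adapting Katsura's iteration
for topological graphs~\cite{Katsura}.

\begin{lemma}
  \label{lem:proper}
  The map~\(q\) is proper.
\end{lemma}

\begin{proof}
  It suffices to find a \((\cG,\cX,\cR)\)-action on a
  space~\(P_\infty\) with proper anchor map~\(\varrho\), and an
  equivariant map \(f\colon\cM^0\to P_\infty\).  Indeed, the anchor
  map \(j\colon P_\infty\to\cM^0\) of the associated \(\cM\)-action is
  equivariant.  So \(jf=\mathrm{id}\) and \(qj=\varrho\), and
  \(q^{-1}(C)=j(\varrho^{-1}(C))\) is compact for compact~\(C\).

  Call a \(\cG\)-space~\(P\) \emph{good} if it is Hausdorff and its
  anchor map is proper.  Then~\eqref{eq:chart} shows that
  \(\cX\circ P\) is locally compact Hausdorff and that~\(\pi\) is
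  proper.  Using the one-point compactification, put
  \[
    F(P)\defeq\{(\varrho(w),w) : w\in\cX\circ P\}
    \cup\bigl((\cG^0\setminus\cR)\times\{\infty\}\bigr)
    \subseteq\cG^0\times(\cX\circ P)^+.
  \]
  A point of~\(\cR\) has a neighbourhood with compact preimage in
  \(\cX\circ P\).  Hence \(F(P)\) is closed in the product, and so it
  is proper over~\(\cG^0\).  It contains \(\cX\circ P\) as an open
  subspace, and~\(\cG\) acts on both pieces.  This action is
  continuous.  Namely, let \(B\in\Bis(\cG)\) and let
  \(C\subseteq s(B)\) be compact.  Then~\(B\) acts by a homeomorphism
  between the closed subsets of \(\cX\circ P\) over \(C\) and over
  \(r(BC)\), and this extends to their one-point compactifications.
  So \(F(P)\) is good.  A continuous \(\cG\)-map
  \(\varphi\colon P\to P'\) of good spaces induces a map
  \(\cX\circ P\to\cX\circ P'\), which is proper because it commutes
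  with~\(\pi\).  It therefore extends to a continuous \(\cG\)-map
  \(F(\varphi)\colon F(P)\to F(P')\) that fixes the
  points~\((v,\infty)\).

  Let \(P_0\defeq\cG^0\) and \(P_{n+1}\defeq F(P_n)\).
  Let~\(P_\infty\) be the projective limit along the anchor map
  \(P_1\to P_0\) and its images under the powers of~\(F\).  It is good
  by Tychonoff's Theorem.  The preimage in~\(P_\infty\) of the open
  set \(\cX/\cG=\cX\circ P_0\subseteq P_1\) is
  \(\varprojlim\cX\circ P_n\).  This is \(\cX\circ P_\infty\),
  because~\eqref{eq:chart} identifies both spaces over~\(p(U)\) with
  the part of~\(P_\infty\) over~\(s(U)\).  So we have a
  \(\cG\)-equivariant open embedding \(\cX\circ P_\infty\to P_\infty\).
  It satisfies~\ref{A3} by the definition of~\(P_1\), and~\ref{A4}
  because compact subsets of~\(P_1\) are closed.

  For \(Y=\cM^0\), define \(\cG\)-maps \(f_n\colon Y\to P_n\) by
  \(f_0\defeq q\) and
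  \[
    f_{n+1}(x\cdot y)\defeq[x,f_n(y)],\qquad
    f_{n+1}(y)\defeq(q(y),\infty)\quad\text{if }y\notin\cX\cdot Y.
  \]
  This makes sense by \ref{A1}--\ref{A3}.  Assume that~\(f_n\) is
  continuous.  Then~\(f_{n+1}\) is continuous on the open set
  \(\cX\cdot Y\), and its first coordinate is~\(q\).  The preimage of
  a compact set \(L\subseteq\cX\circ P_n\) is relatively closed in
  \(p^{-1}(\pi(L))\cdot Y\), hence closed in~\(Y\) by~\ref{A4}.
  So~\(f_{n+1}\) is continuous.  By induction, the maps~\(f_n\) are
  compatible.  Their limit \(f\colon Y\to P_\infty\) is equivariant by
  the displayed formulas.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.2 and~4.3]{CM}}]
  \label{the:models}
  For any groupoid~\(\cH\), there are canonical bijections between
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item \label{it:a} actors \(\cM\to\cH\);
  \item \label{it:b} \((\cG,\cX,\cR)\)-actions on the space~\(\cH\)
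    that satisfy~\eqref{eq:commute} for all \(g\in\cG\sqcup\cX\);
  \item \label{it:c} maps
    \(\vartheta\colon\Bis(\cG)\sqcup\Bis(\cX)\to\Bis(\cH)\) with the
    following properties, where
    \(O\defeq\bigcup_{U\in\Bis(\cX)}r(\vartheta(U))\):
    \begin{enumerate}[label=\textup{(B\arabic*)},ref=\textup{(B\arabic*)}]
    \item \label{B1} \(\vartheta(UW)=\vartheta(U)\vartheta(W)\) if
      \(U\) or~\(W\) lies in \(\Bis(\cG)\);
    \item \label{B2}
      \(\vartheta(U)^{-1}\vartheta(W)=\vartheta(\braket{U}{W})\) for
      \(U,W\in\Bis(\cX)\);
    \item \label{B3} \(\vartheta(\cG^0)=\cH^0\);
    \item \label{B4} \(\vartheta\) preserves all unions of open
      subsets of~\(\cG^0\), including the empty union;
    \item \label{B5} \(\vartheta(\cR)\subseteq O\);
    \item \label{B6} \(\overline{r(\vartheta(U))}\subseteq O\) for
      precompact \(U\in\Bis(\cX)\), with the closure taken
      in~\(\cH^0\).
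    \end{enumerate}
  \end{enumerate}
  The data in \ref{it:b} and~\ref{it:c} are related
  by~\eqref{eq:theta}.  The actor is proper exactly when
  \(\varrho_0\colon\cH^0\to\cG^0\) is proper.  If~\(\varrho_0\) is
  proper, then \ref{A4} and~\ref{B6} follow from the other conditions.
\end{theorem}

\begin{proof}
  We first compare \ref{it:a} and~\ref{it:b}.  Consider the following
  property of an action of either kind on~\(\cH\): the discrete spaces
  \(\cH_\omega\defeq s^{-1}(\omega)\) carry actions of the same kind
  for which all the maps
  \[
    R_k\colon\cH_{r(k)}\to\cH,\qquad h\mapsto hk,\qquad k\in\cH,
  \]
  are equivariant.  By the definition of a groupoid model, an
  \(\cM\)-action has this property if and only if the associated
  \((\cG,\cX,\cR)\)-action has it.  We claim that it is equivalent
  to~\eqref{eq:commute} in both cases.  If it holds, then the
  units~\(k\) show that the action preserves each~\(\cH_\omega\) and
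  restricts to the given action there.  The remaining~\(k\) then
  give~\eqref{eq:commute}.  Conversely, assume~\eqref{eq:commute} and
  restrict the action to the fibres.  For~\(\cM\), this is all that is
  needed.  For \((\cG,\cX,\cR)\), conditions \ref{A1} and~\ref{A2} are
  inherited, while openness and~\ref{A4} are automatic on a discrete
  space.  Moreover, \(hk=x\cdot h'\) implies \(h=x\cdot(h'k^{-1})\).
  So \(R_k^{-1}(\cX\cdot\cH)=\cX\cdot\cH_{r(k)}\).  This
  gives~\ref{A3} on the fibres and the equivariance of~\(R_k\).

  Next we compare \ref{it:b} and~\ref{it:c}, along the lines of the
  encoding of actions by bisections in~\cite{Meyer:diagrams}.  For the
  moment, we leave out \ref{A3}, \ref{A4}, \ref{B5} and~\ref{B6}.
  Given an action as in~\ref{it:b}, each \(U\in\Bis(\cX)\) acts by an
  open map \(h\mapsto U\cdot h\) on \(\varrho^{-1}(s(U))\), which is
  injective by~\ref{A2}.  Lemma~\ref{lem:bisection} provides
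  \(\vartheta(U)\), just as for \(U\in\Bis(\cG)\).  Then \ref{B3}
  and~\ref{B4} hold because \(\vartheta(U)=\varrho_0^{-1}(U)\) for
  \(U\subseteq\cG^0\), and~\ref{B1} expresses associativity.
  By~\ref{A2}, \(U\cdot h=W\cdot h'\) is equivalent to
  \(h=\braket{U}{W}\cdot h'\).  This is~\ref{B2}.

  Conversely, let~\(\vartheta\) satisfy \ref{B1}--\ref{B4}.  It maps
  open subsets of~\(\cG^0\) to open subsets of~\(\cH^0\), preserving
  unions and finite intersections.  For \(\omega\in\cH^0\), let~\(N\)
  be the largest open subset of~\(\cG^0\) with
  \(\omega\notin\vartheta(N)\).  Then \(N\neq\cG^0\), and
  \(\omega\in\vartheta(U)\) if and only if \(U\not\subseteq N\).  Two
  distinct points outside~\(N\) would have disjoint neighbourhoods,
  forcing \(\omega\in\vartheta(\emptyset)=\emptyset\).  So
  \(\cG^0\setminus N\) is a single point~\(\varrho_0(\omega)\).  Thus
  \(\vartheta(U)=\varrho_0^{-1}(U)\) for open \(U\subseteq\cG^0\),
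  and~\(\varrho_0\) is continuous.  For any bisection~\(U\), we have
  \[
    s(\vartheta(U))=\vartheta(U)^{-1}\vartheta(U)=\varrho_0^{-1}(s(U)).
  \]
  This follows from~\ref{B2} if \(U\subseteq\cX\).  If
  \(U\subseteq\cG\), it holds because homomorphisms of inverse
  semigroups preserve inverses.

  Put \(\varrho\defeq\varrho_0\circ r\).  For \(a\in\cG\sqcup\cX\)
  with \(s(a)=\varrho(h)\), choose a bisection \(U\ni a\) and put
  \(a\cdot h\defeq\vartheta(U)h\), as~\eqref{eq:theta} demands.  The
  choice does not matter, since an open subset \(U'\subseteq U\)
  equals \(U s(U')\), so that
  \(\vartheta(U')=\vartheta(U)\varrho_0^{-1}(s(U'))\).  On the open
  set \(U\times_{s,\varrho}\cH\cong\varrho^{-1}(s(U))\), the
  multiplication is left multiplication by~\(\vartheta(U)\).  So it is
  continuous and open and satisfies~\eqref{eq:commute}.  For any open
  neighbourhood~\(W\) of~\(r(a)\) in~\(\cG^0\), we may choose~\(U\)
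  with \(U=WU\), and then \(\varrho(a\cdot h)\in W\) by~\ref{B1}.
  Hence \(\varrho(a\cdot h)=r(a)\).  Now \ref{B1} and~\ref{B3} give
  the axioms of a \(\cG\)-action, \ref{A1}, and
  \((xg)\cdot h=x\cdot(g\cdot h)\).  For the other half of~\ref{A2},
  let \(x\cdot h=x'\cdot h'\) and choose bisections \(U\ni x\) and
  \(W\ni x'\).  By~\ref{B2}, \(h=g\cdot h'\) for some
  \(g\in\braket{U}{W}\).  Then \(r(g)=s(x)\) and \(s(g)=s(x')\).
  Since~\(s\) is injective on \(U\) and~\(W\), this forces \(xg=x'\).
  The two constructions are inverse to each other
  by~\eqref{eq:theta}.

  We turn to the conditions left out.  For \(K\subseteq\cX/\cG\), the
  set \(p^{-1}(K)\cdot\cH\) is invariant under right multiplication.
  So it is \(r^{-1}(O_K)\), where~\(O_K\) is its intersection
  with~\(\cH^0\).  We have \(O_{p(U)}=r(\vartheta(U))\) and
  \(O_{\cX/\cG}=O\).  Hence \ref{A3} is equivalent to~\ref{B5},
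  and~\ref{A4} says that~\(O_K\) is closed in~\(\cH^0\) for
  compact~\(K\).  This implies~\ref{B6}, because \(p(U)\) lies in a
  compact set if~\(U\) is precompact.  Conversely, a compact set~\(K\)
  is covered by finitely many sets~\(p(U)\) with precompact~\(U\).  So
  \ref{B6} gives \(\overline{O_K}\subseteq O\).  As~\(\pi\) is
  continuous on \(\cX\cdot\cH\cong\cX\circ\cH\), the set~\(O_K\) is
  relatively closed in~\(O\).  Hence it is closed in~\(\cH^0\).

  A compact set~\(K\) is also a finite union of sets~\(p(C)\),
  where~\(C\) is a compact subset of some \(U\in\Bis(\cX)\).
  If~\(\varrho_0\) is proper, then
  \(O_{p(C)}=r\bigl(\vartheta(U)\varrho_0^{-1}(s(C))\bigr)\) is
  compact.  So \ref{A4} and~\ref{B6} are automatic in this case.

  Finally, the anchor map \(j\colon\cH\to\cM^0\) of the actor is
  equivariant, so \(\varrho_0=q\circ j|_{\cH^0}\).  The map~\(q\) is
  proper by Lemma~\ref{lem:proper}, and~\(\cM^0\) is Hausdorff.  Hence
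  \(j|_{\cH^0}\) is proper if and only if~\(\varrho_0\) is.
\end{proof}

\begin{remark}
  In \cite[Theorem~4.2]{CM}, an action as in~\ref{it:b} is recorded
  by~\(\varrho_0\) and the restrictions
  \(\mu(a,\omega)\defeq a\cdot\omega\) of the two multiplications to
  \(\omega\in\cH^0\).  This is the same data, since~\eqref{eq:commute}
  amounts to \(\varrho=\varrho_0\circ r\),
  \(s(\mu(a,\omega))=\omega\) and \(a\cdot h=\mu(a,r(h))h\).  The
  multiplication is continuous and open if and only if~\(\mu\) is.
  Indeed, \(\mu\) is its restriction to an open set, and for~\(h\) in
  a bisection~\(S\) it is obtained from~\(\mu\) by composing with the
  homeomorphisms \(r|_S\) and right multiplication by~\(S\).  The
  proof above expresses \ref{A3} and~\ref{A4} as conditions
  on~\(\cH^0\), which is how they are stated there.
\end{remark}

\begin{example}
  Let \(\cG=V\), let \(\cX=E\), and let~\(\cR\) be the set of regular
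  vertices.  A proper map \(\varrho_0\colon\cH^0\to V\) is a
  decomposition of~\(\cH^0\) into disjoint compact open
  sets~\(\Omega_v\).  By Lemma~\ref{lem:bisection}, each edge~\(e\) in
  an action as in~\ref{it:b} acts by a bisection~\(T_e\) with
  source~\(\Omega_{s(e)}\).  Conditions \ref{A1}, \ref{A2}
  and~\ref{A3} become \ref{CK2}, \ref{CK3} and~\ref{CK4}.  So the
  nondegenerate dynamical Cuntz--Krieger families also describe the
  proper actors out of any abstractly given groupoid model
  of~\(\Gamma\).  This is the form in which \cite[Corollary~4.6]{CM}
  is stated.
\end{example}

\end{document}
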